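# The sharp threshold for shear-induced chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ott and Stenlund proved that a periodically kicked limit cycle has strange attractors if it attracts weakly and its shear is sufficiently large. We replace these hypotheses by a necessary and sufficient condition. Assume that the kicked cycle has only nondegenerate tangencies with the isochrons. Then SRB measures occur at long relaxation times if and only if there is at least one such tangency. We also show that strange attractors capturing almost every point of a full neighbourhood of the cycle occur arbitrarily close to this threshold.

## 1. Introduction

### Setting

Let $\varphi_t$ be the flow of a $C^4$ vector field $v$ on an orientable Riemannian manifold of dimension $n\ge2$. Let $\Gamma$ be a hyperbolic attracting periodic orbit with basin $\mathcal B$. Normalize its period to $1$ and parametrize it by time, $\gamma:S^1=\mathbb R/\mathbb Z\to\Gamma$. The *asymptotic phase* $\Theta:\mathcal B\to S^1$ is defined by $\varphi_m(x)\to\gamma(\Theta(x))$ as $m\to\infty$ through the integers. Its level sets are the *isochrons*.

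Fix a closed tubular neighbourhood $M=S^1\times\mathbb D$ of $\Gamma$, with coordinates $(\theta,y)$ in which $\gamma(\theta)=(\theta,0)$. A *kick* is a $C^3$ embedding $\kappa:M\to\mathcal B$ whose *phase transition curve*
$$g=\Theta\circ\kappa\circ\gamma:S^1\to S^1$$
has degree one. We study $G_T=\varphi_T\circ\kappa$, which maps $M$ into its interior for large $T$. This includes the setting of Ott and Stenlund [OS], where $\kappa$ is the map generated by one pulse and $T$ is the relaxation time.

Critical points of $g$ correspond to tangencies of $\kappa(\Gamma)$ with isochrons. Call $g$ *Morse* if all its critical points are nondegenerate, and *folded* if it is Morse and has a critical point. We use the same letter for a circle map and its lift.

An embedding $G$ of a compact region $B$ into its interior is *chaotic on $B$* if it has the following properties, labelled as in [OS].

- **(SA1)** Lebesgue almost every point of $B$ has a positive Lyapunov exponent.
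- **(SA2)** $G|_B$ has at least one and at most finitely many ergodic SRB measures. They have no zero exponents, and almost every point of $B$ is generic for one of them.
- **(SA3)** These measures satisfy the central limit theorem for Hölder observables. Mixing SRB measures of powers of $G$ have exponential decay of correlations for such observables.

### Previous results

Wang and Young treated a linear shear flow [WY02]. They obtained invariant circles when (shear)(amplitude)/(contraction) is small, and strange attractors when it is sufficiently large. In [WY03] they showed that every limit cycle admits some open set of chaos-producing kicks, and they treated Hopf cycles with large twist. See [LWY] for an extension to parabolic equations.

Ott and Stenlund [OS] treated general cycles with a diagonal Floquet matrix and a Morse condition on the forcing. They assume that $|\lambda_1|$ and $\varepsilon/|\lambda_1|$ are small and that $\varepsilon\sigma/|\lambda_1|$ is large. Here $\lambda_1$ is the weakest Floquet exponent, $\varepsilon$ the amplitude and $\sigma$ the shear. They conclude that, for a positive measure set of $T$, the map $G_T$ is chaotic on $M$ with a unique, mixing SRB measure. Lin and Young [LY08, LY10] explain the role of the isochrons and find chaos numerically at moderate shear.

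Families $g+a$ also arise from critical saddle-node cycles. Newhouse, Palis and Takens [NPT] found homoclinic tangencies there. Díaz, Rocha and Viana [DRV], building on [MV], obtained strange attractors for generic arcs through such cycles. Results for generic arcs do not decide what happens in a given system. To my knowledge, the threshold for SRB measures had not been determined even for the linear shear flow.

### New results

**Theorem A.** *Suppose that $g$ is Morse.*

*(a) If $g$ has no critical point, then for all large $T$ an invariant Lipschitz circle attracts all of $M$, and $G_T|_M$ has no SRB measure.*

*(b) If $g$ has a critical point, there are a box $B\subset M$ and an integer $N$ with the following property. For every large integer $m$, the set of $T\in[m,m+1]$ for which $G_T^N$ is chaotic on $B$ has positive Lebesgue measure.*

In case (b), averaging over $N$ iterates shows that almost every point of $B$ is generic for an ergodic SRB measure of $G_T$ itself. There is no assumption on the Floquet spectrum beyond stability, and none on the size of the shear or the kick.

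The hypotheses of [OS] imply that $g$ is folded [OS, Lemma 5.1]. In the notation of [OS, (5.1)–(5.2)], a Morse curve $g$ is folded exactly when
$$\frac{\varepsilon\sigma}{|\lambda_1|}\,\max_s\big(\|\boldsymbol f(\boldsymbol\gamma(s))\|\,\Psi'(s)\big)>1 .$$
This single inequality replaces their three asymptotic conditions.

The attractor in Theorem A is local, and Example 3 shows that this is unavoidable in general. Nevertheless, the threshold is also sharp for chaos on all of $M$.

**Theorem B.** *Let $\kappa_\varepsilon$, $0\le\varepsilon\le1$, be kicks depending continuously on $\varepsilon$ in $C^3$, with $v$ and $\kappa_0$ of class $C^\infty$. Suppose that $g_0'\ge0$ has exactly one zero in $S^1$, that $g_0'''>0$ there, and that $\min g_\varepsilon'<0$ for $\varepsilon>0$.*

*Then there is an open set $\mathcal E\subset(0,1)$ accumulating at $0$ with the following property. For $\varepsilon\in\mathcal E$ and every large integer $m$, the map $\varphi_T\circ\kappa_\varepsilon$ is chaotic on all of $M$ for a positive measure set of $T\in[m,m+1]$.*

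We do not claim uniqueness and mixing of the SRB measure on $M$, which [OS] obtain for large shear.

**Example 1: linear shear.** Take $\dot\theta=1+\sigma y$, $\dot y=-\lambda y$ and $\kappa(\theta,y)=(\theta,y+A\sin2\pi\theta)$, with $\sigma,\lambda,A>0$. Then $\Theta=\theta+\sigma y/\lambda$ and $g(\theta)=\theta+(\sigma A/\lambda)\sin2\pi\theta$. The threshold is exactly
$$\sigma A/\lambda=1/(2\pi).$$
Theorem A(a) applies at every smaller value, Theorem A(b) at every larger value, and Theorem B at the crossing.

**Example 2: Hopf normal form.** Take $\dot z=(1+i\omega)z-(1+i\beta)|z|^2z$ with $\omega>\beta$, and $\kappa(z)=z+A$ with $0<A<1$. In radians, $\Theta=\arg z-\beta\log|z|$, so
$$g'(\vartheta)=\frac{1+A\cos\vartheta+A\beta\sin\vartheta}{|e^{i\vartheta}+A|^2}.$$
The threshold is $A^2(1+\beta^2)=1$. By Theorem B, every nonzero twist $\beta$, however small, gives chaos on a full annulus for an open set of amplitudes $A<1$.

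**Example 3: persistent sinks.** Choose a folded $g$ with $g'=-1/2$ on an interval of length $3/4$. It is realized in Example 1 by changing the kick profile. On that interval $x-g(x)$ sweeps out length $9/8$, so every circle map $g+a$ has an attracting fixed point. By Lemma 1 below and compactness, $G_T$ has a sink for every large $T$. Thus $B$ cannot be replaced by $M$ in Theorem A(b).

As in [OS], the passage from dimension one to dimension $n$ uses Wang–Young theory. The new work is to verify its hypotheses without a large parameter. We construct critical orbits that stay where $g'>0$. A one-sided distortion estimate gives expansion along them, and positivity gives parameter transversality.

## 2. Reduction to one dimension

Put $F=\Theta\circ\kappa$, so that $g=F(\cdot,0)$. The following lemma is standard; compare [WY03].

**Lemma 1.** *As $m\to\infty$, $G_{m+a}(\theta,y)\to(F(\theta,y)+a,0)$ in $C^3$, jointly in $(\theta,y,a)\in M\times[0,1]$. The ratios $|\det DG_T(x)|/|\det DG_T(x')|$ are bounded uniformly in $x,x',T$. If $g'(c)=0$, then $\partial_yF(c,0)\ne0$.*

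*Proof.* The map $\varphi_1$ fixes $\Gamma$ pointwise. Near a given point of $\Gamma$ it has the form
$$(\theta,y)\mapsto(\theta+P_1(\theta,y)y,\;P_2(\theta,y)y),$$
where $P_1,P_2$ are $C^3$ and $\|P_2\|\le\nu<1$ in a suitable norm. Orbits $(\theta_m,y_m)$ starting close to that point stay in this chart, and $|y_m|\le\nu^m|y_0|$. Fix $\tau\in(\nu,1)$.

We show by induction on $j\le3$ that the derivatives in the initial condition satisfy $s_m:=\|D^j\theta_m\|=O(1)$ and $t_m:=\|D^jy_m\|=O(\tau^m)$. The bounds of lower order give
$$t_{m+1}\le\nu t_m+C\tau^m(1+s_m+t_m),$$
$$\|D^j(\theta_{m+1}-\theta_m)\|\le Ct_m+C\tau^m(1+s_m+t_m).$$
Hence $1+s_m+Ct_m/(1-\nu)$ grows by a factor at most $1+O(\tau^m)$ at step $m$, and so is bounded. The two inequalities now give $t_m=O(\tau^m)$ and $\|D^j(\theta_{m+1}-\theta_m)\|=O(\tau^m)$.

Thus $\varphi_m\to\gamma\circ\Theta$ exponentially fast in $C^3$ near $\Gamma$, and therefore on compact subsets of $\mathcal B$. Since $\Theta\circ\varphi_a=\Theta+a$, the first assertion follows.

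By Liouville's formula and exponential convergence,
$$\log\det D\varphi_T=T\int_0^1\operatorname{div}v(\gamma(\theta))\,d\theta+O(1)$$
on $\kappa(M)$. This gives the second assertion. Finally, $d\Theta(v)=1$, so $dF$ never vanishes. This gives the third. ∎

**Proof of Theorem A(a).** Here $g'>0$. Choose $\eta>0$ and a thinner tube $M_0$ on which $\partial_\theta F\ge3\eta$. Choose $s>0$ with $s\|\partial_yF\|\le\eta$. For large $T$ we have $G_T(M)\subset M_0$ and $G_T=(F+T,0)+o(1)$ in $C^1$.

Consider the graph in $M_0$ of an $s$-Lipschitz function $\chi$. Along it, the first component of $G_T$ has degree one and slope at least $\eta$. The image is therefore the graph of an $o(1)$-Lipschitz function $\hat\chi$. If $G_T(\theta,y)=(\theta',y')$, comparison with $G_T(\theta,\chi(\theta))$ gives
$$|y'-\hat\chi(\theta')|\le o(1)\,|y-\chi(\theta)|.$$
So $\chi\mapsto\hat\chi$ is a contraction in the supremum norm, and its fixed graph attracts $M$. On this graph $G_T$ is a circle homeomorphism, so every invariant measure has zero entropy. An SRB measure has a positive exponent by definition, and hence positive entropy [LS]. ∎

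We next state the form of Wang–Young theory that we need. "Repelling" always means that the multiplier has modulus greater than $1$.

Let $I$ be a circle or a compact interval. Let $F_a:I\times\mathbb D\to\operatorname{int}I$ be jointly $C^3$, with $a$ in an interval around $a_*$. Put $f_a=F_a(\cdot,0)$ and $f=f_{a_*}$. Consider these conditions.

- **(R1)** The map $f$ has critical points, all nondegenerate. All its cycles are repelling.
- **(R2)** For each critical point $c$ there is $k\ge1$ such that $z=f^k(c)$ is periodic and $f(c),\dots,f^k(c)$ are noncritical. The continuations $c(a),z(a)$ satisfy $\frac{d}{da}\big(f_a^k(c(a))-z(a)\big)\ne0$ at $a_*$.
- **(R3)** At each critical point, $\partial_yF_{a_*}(c,0)\ne0$.

**Proposition 2 (Wang–Young).** *Assume (R1)–(R3). Let $G_{a,j}$ be $C^3$ families of embeddings of $I\times\mathbb D$ into its interior, with uniformly bounded Jacobian ratios. Suppose they converge to $(F_a,0)$ in $C^3$, jointly with the parameter, as $j\to\infty$. Then for every large $j$, the map $G_{a,j}$ is chaotic on $I\times\mathbb D$ for a positive measure set of $a$.*

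*Derivation from the published form.* This is the theorem of [WY01, WY08, WY13], reproduced for the circle in [OS, Theorem 4.2]. Its transversality condition is equivalent to that in (R2), since the two derivatives differ by the nonzero factor $(f^{k-1})'(f(c))$. It remains to recall why $f$ belongs to the Misiurewicz class of [OS, Definition 4.1].

All cycles of $f$ repel and its postcritical set is finite and noncritical. The theorems of Mañé and van Strien ([vS], [MS, §§III.5–III.6]) therefore give a neighbourhood $W$ of the critical set, away from the postcritical set, and constants $C\in(0,1]$, $\lambda>0$ such that
$$|(f^m)'(x)|\ge Ce^{\lambda m}$$
whenever $f^m(x)\in W$, and whenever $x,\dots,f^{m-1}(x)\notin W$.

Take $\lambda_0=\lambda/2$, $d_0=C$, and a much smaller critical neighbourhood. Conditions (A2), (B) and (C1) of that definition are immediate. Condition (A1) follows by splitting an orbit at its last visit to $W$.

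For (C2), let $x$ be at small distance $d>0$ from a critical point $c$. Let $p$ be the first time their orbits separate by a fixed small amount. Bounded distortion near the repelling cycle gives $p\asymp\log(1/d)$ and $|(f^{p-1})'(f(x))|\asymp d^{-2}$. Hence
$$|(f^p)'(x)|\asymp|(f^{p-1})'(f(x))|^{1/2}\ge C'e^{\lambda p/2}.$$
For small $d$ this gives $|(f^p)'(x)|\ge d_0^{-1}e^{\lambda_0p/3}$, as required. ∎

## 3. Repelling cycles at the ends of locking intervals

We use the classical monotone envelope of a circle map [Mi, Bo]; see also [CGP]. For a folded lift $f$, put
$$U(x)=\max_{y\le x}f(y).$$
This map is continuous, nondecreasing and of degree one. Its maximal intervals of constancy, the *plateaus*, are intervals $[c_i,d_i]$, $i\in\mathbb Z$, listed in increasing order. Each $c_i$ is a local maximum of $f$, so there are finitely many plateaus modulo $1$. Also $U(c_i)=f(c_i)=f(d_i)$. Put
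$$E=\bigcup_i\,[d_i,c_{i+1}).$$
On $E$ we have $U=f$ and $f'>0$. Indeed, at a point of $E$ the function $f$ takes no larger value to the left, and takes larger values arbitrarily close on the right. Such a point is not a nondegenerate critical point.

The map $U$ sends $[d_i,c_{i+1})$ onto $[U(d_i),U(d_{i+1}))$. So $U|_E$ is a bijection onto $\mathbb R$. Let $V:\mathbb R\to E$ be its inverse.

The rotation number $\rho(U)$ is continuous and monotone in $U$. It equals $p/q$ exactly when $U^q-\mathrm{id}-p$ has a zero. Fractions are always in lowest terms. The function
$$a\mapsto\min_x\big((U+a)^q(x)-x-p\big)$$
is continuous and increases with slope at least $1$. Its unique zero $a^+(p/q)$ is the right endpoint of the locking interval $\{a:\rho(U+a)=p/q\}$. This endpoint depends continuously on $f$.

**Lemma 3.** *Let $f_k$ be folded maps converging in $C^2$ to a folded map $f_\infty$, with envelopes $U_k$ and $U_\infty$. Suppose that $\rho(U_\infty)$ is irrational and that*
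$$\min\big(U_k^{q_k}-\mathrm{id}-p_k\big)=0.$$
*Then for large $k$, the map $f_k$ has a repelling cycle of rotation number $p_k/q_k$ and period $q_k$. This cycle lies in the set $E$ of $f_k$ and contains the right endpoint of a plateau.*

*Proof.* There are constants $\delta,K>0$ such that, for large $k$, the plateaus of $U_k$ have length at least $\delta$ and
$$f_k''/f_k'\le K\quad\text{on }E.\tag{1}$$
The first claim holds because each plateau contains a whole decreasing lap. For (1), note that $f_k''<0$ near the maxima of $f_\infty$. Near its minima $U_k>f_k$, so $E$ avoids a fixed neighbourhood of them. Elsewhere $|f_k'|$ is bounded below.

Drop the index $k$ and put $H=U^q-p\ge\mathrm{id}$. Choose a fixed point $z$ of $H$, and let $O$ be its $U$-orbit together with all integer translates. The set $O$ has $q$ points modulo $1$, all fixed by $H$, and $U$ acts on it as an increasing bijection.

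We have $O\subset E$. Otherwise $H$ would be constant just to the right of one of its fixed points, contradicting $H\ge\mathrm{id}$. So $O$ is a cycle of $f$. Let $\mu>0$ be its multiplier, and let $z_i$ be the largest point of $O$ below $d_i$. Then $z_i<c_i$.

*Step 1. Some interval $(z_i,d_i)$ contains no point $U^l(d_j)$ with $l\ge1$, $j\in\mathbb Z$.*

Suppose instead that for every $i$ there are $j,l$ with $z_i<U^l(d_j)<d_i$. Then $d_j\notin O$. Since $U^l$ is monotone and takes consecutive points of $O$ to consecutive points, $U^l(z_j)=z_i$.

Follow the assignment $i\mapsto j$ until a plateau repeats modulo $1$. Composing the relations around this loop gives an index $i$ and integers $N\ge1$, $P$ with
$$U^N(z_i)=z_i+P,\qquad U^N(d_i)<d_i+P.$$
The equality forces $(N,P)=(sq,sp)$ for some integer $s\ge1$. The inequality then reads $H^s(d_i)<d_i$, a contradiction.

*Step 2. A lower bound for $\mu$.*

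Take $i$ from Step 1. Put $J_0=[z_i,d_i)$ and $J_l=V^l(J_0)$. We claim that $J_l$ is a half-open interval with left endpoint in $O$, which $U^l$ maps homeomorphically onto $J_0$. If this holds for $l$, Step 1 shows that the interior of $J_l$ contains no point $U(d_j)$. So $V$ maps $J_l$ homeomorphically into a single component of $E$, and the claim holds for $l+1$.

The interiors of $J_1,\dots,J_q$ miss $O$, and their left endpoints are distinct modulo $1$. Hence $\sum_{l=1}^q|J_l|\le1$. Integrating (1) from the left endpoints gives $(f^q)'\le e^K\mu$ on $J_q$. Therefore
$$\delta\le|J_0|\le e^K\mu\,|J_q|.\tag{2}$$

*Step 3. The length $|J_q|$ tends to $0$ as $k\to\infty$.*

Since $p_k/q_k\to\rho(U_\infty)$, we have $q_k\to\infty$. If the claim fails, then after integer translations and passage to a subsequence, the intervals $J_q$ contain a fixed nontrivial interval $J$. In the limit, $f_\infty^l=U_\infty^l$ on $J$ for all $l$. These maps are nondecreasing and nowhere locally constant, so they are injective on $J$.

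Let $\pi$ be the monotone semiconjugacy from $U_\infty$ to the irrational rotation. It collapses each plateau to a point. If $\pi(J)$ were a nontrivial interval, some $U_\infty^l(J)$ would contain a plateau, contradicting injectivity. So $\pi(J)$ is a point.

The intervals $f_\infty^l(J)$ are therefore pairwise disjoint modulo $1$ and do not converge to a cycle. Thus $J$ is a wandering interval. A $C^3$ map with nondegenerate critical points has none [MS, Chapter IV, Theorem A]. This proves Step 3.

By (2), $\mu>1$ for large $k$. If $O$ contained no $d_i$, then $H=f^q-p$ near $z$. This would give $H<\mathrm{id}$ just to the left of $z$, which is impossible. ∎

## 4. Proof of Theorem A(b)

Let $g$ be folded. Put $f_a=g+a$, let $U_a$ be its envelope, and write $\rho(a)=\rho(U_a)$. The plateaus and the set $E$ do not depend on $a$.

Fix any open interval $\Delta\subset(0,1)$ on which $\rho$ is not constant. For instance $\Delta=(0,1)$ works, because $\rho(1)=\rho(0)+1$. We will find the chaotic values of $T$ inside $m+\Delta$.

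### Long critical cycles

**Lemma 4.** *There are a local maximum $c$ of $g$, parameters $a_k\to a_\infty\in\Delta$, integers $N_k\to\infty$, and constants $\eta>0$, $\mu>1$ with the following property. Write $N=N_k$, $x_j=f_{a_k}^j(c)$ and $D_j=(f_{a_k}^{N-j})'(x_j)$. Then $x_N\in c+\mathbb Z$, and*
$$g'(x_j)\ge\eta\quad(1\le j<N),\qquad D_j\ge\eta\mu^{N-j}\quad(1\le j\le N).\tag{3}$$

*Proof.* Take rationals converging to an irrational in the interior of $\rho(\Delta)$. Apply Lemma 3 along a convergent subsequence of the corresponding right endpoints. We obtain $b=a^+(p/q)\in\Delta$ and a repelling point $z_*$, with orbit in $E$, such that $f_b^q(z_*)=z_*+p$.

Put $h_a=f_a^q-p$ and $H_a=U_a^q-p$. Choose a small closed interval $Z$ centred at $z_*$, a constant $\lambda>1$, and then $\delta>0$, so that the following hold for $a\in[b,b+\delta]\subset\Delta$:

- $h_a'\ge\lambda$ on $Z$, and $h_a(Z)\supset Z$;
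- $g'>0$ on $f_a^j(Z)$ for $0\le j<q$;
- $H_a(z_*)\in\operatorname{int}Z$.

Let $z(a)$ be the fixed point of $h_a$ in $Z$. The identity
$$\partial_af_a^l(x)=\sum_{j=1}^{l}\ \prod_{i=j}^{l-1}g'(f_a^i(x))\tag{4}$$
shows that $\partial_ah_a>0$ on $Z$. Hence
$$z'(a)=-\frac{\partial_ah_a}{h_a'-1}<0.\tag{5}$$

*A critical point lands on the cycle.* The function $\rho$ is continuous, equals $p/q$ at $b$, and exceeds $p/q$ to the right of $b$. So there are $b'<b''$ in $(b,b+\delta)$ with $\rho(b')<\rho(b'')$. For large $l$, the continuous function $a\mapsto U_a^l(c_0)-z(a)$ increases by more than $1$ between $b'$ and $b''$. It therefore takes an integer value at some $a_\infty\in[b',b'']$.

Among the points $U_{a_\infty}^j(c_0)$, $0\le j<l$, take the last one outside $E$. There is one, since $c_0\notin E$. It lies in a plateau, and has the same $U_{a_\infty}$-image as the left endpoint $c$ of that plateau. Thus there are integers $l_1\ge1$ and $P$ with
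$$f_{a_\infty}^{l_1}(c)=z(a_\infty)+P,\qquad f_{a_\infty}^j(c)\in E\quad(0<j<l_1).$$
By (4) and (5), the function $\psi(a)=f_a^{l_1}(c)-P-z(a)$ has a simple zero at $a_\infty$.

*The same critical point is reached from $Z$.* Work at $a=a_\infty$, where $H_a\ge\mathrm{id}+(a-b)$. Take an integer translate $y_0\ge z_*$ of $c$, and put $y_{j+1}=V^q(y_j+p)$. Then $H_a(y_{j+1})=y_j$, so $y_j\to-\infty$.

Choose $j$ with $y_{j+1}<z_*\le y_j$. By monotonicity $z_*\le y_j\le H_a(z_*)$, so $y:=y_j$ lies in $\operatorname{int}Z$. With $l_2=jq$, we have $f_a^{l_2}(y)\in c+\mathbb Z$, and all earlier points of this orbit lie in $E$. By the implicit function theorem, $y$ continues to a preimage $y(a)$ of $c$ for $a$ near $a_\infty$.

*Closing the orbit.* The points $(h_a|_Z)^{-k}(y(a))$ converge to $z(a)$, uniformly for $a$ near $a_\infty$. Since $\psi$ changes sign at $a_\infty$, there are $a_k\to a_\infty$ with
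$$f_{a_k}^{l_1}(c)-P=(h_{a_k}|_Z)^{-k}(y(a_k)).$$
Then $c$ returns to itself modulo $1$ after $N_k=l_1+kq+l_2$ steps. All intermediate derivatives are bounded below by a positive constant. Apart from boundedly many factors, each $D_j$ is a product of blocks of length $q$, each at least $\lambda$. This gives (3). ∎

### A quadratic window

Rescaling to the quadratic family near a tangency is a familiar idea [MV]. Here the positivity in (3) gives a direct proof for $C^3$ maps. With the notation of Lemma 4, put
$$\ell=\frac{2}{|g''(c)|D_1},\qquad\Sigma=\sum_{j=1}^ND_j,\qquad a(t)=a_k+\frac{\ell t}{\Sigma},$$
and define
$$R_t(X)=\frac{f_{a(t)}^N(c+\ell X)-x_N}{\ell}.$$
By (3), $\ell\to0$ and $\sum_j1/D_j=O(1)$ as $k\to\infty$. Below, $Sf=f'''/f'-\frac32(f''/f')^2$ denotes the Schwarzian derivative.

**Lemma 5.** *As $k\to\infty$, $R_t(X)\to Q_t(X):=t-X^2$ uniformly on $|X|,|t|\le2$. The first three $X$-derivatives and the first $t$-derivative also converge uniformly.*

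*Proof.* Put $e_j=f_{a(t)}^j(c+\ell X)-x_j$ and $w_j=D_je_j/\ell$, so that $w_N=R_t(X)$. We use Taylor's formula together with $D_j=g'(x_j)D_{j+1}\ge\eta D_{j+1}$. This gives
$$w_1=-X^2+\frac{tD_1}{\Sigma}+O(\ell),\qquad
w_{j+1}=w_j+\frac{tD_{j+1}}{\Sigma}+O\!\left(\frac{\ell w_j^2}{D_j}\right).$$
The positive numbers $D_j/\Sigma$ sum to $1$. By induction on $j$, for large $k$ we get $|w_j|\le7$ for all $j$, and $w_N=t-X^2+O(\ell)$.

It follows that $\sum_j|e_j|=O(\ell)$. Hence any product of consecutive factors $g'(x_j+e_j)$, $1\le j<N$, is $1+O(\ell)$ times the corresponding product of the $g'(x_j)$. By (4), $\partial_tR_t=1+O(\ell)$.

For fixed $t$, write $R_t=\Phi(w_1)$, where
$$\Phi(w)=\ell^{-1}\big(f_{a(t)}^{N-1}(x_1+\ell w/D_1)-x_N\big).$$
At the points in question, $\partial_we_j=(\ell/D_j)(1+O(\ell))$. So $\Phi'=1+O(\ell)$, and the chain rules give
$$\frac{\Phi''}{\Phi'}=\sum_{j=1}^{N-1}\frac{g''}{g'}(x_j+e_j)\,\partial_we_j=O(\ell),\qquad
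S\Phi=\sum_{j=1}^{N-1}Sg(x_j+e_j)\,(\partial_we_j)^2=O(\ell^2).$$
Thus $\Phi''$ and $\Phi'''$ tend to $0$. The first three $X$-derivatives of $w_1$ tend to $-2X$, $-2$ and $0$. The lemma follows. ∎

**Lemma 6.** *For large $k$, the family $R_t$, $t\in[1.5,1.6]$, maps $I=[-1.7,1.7]$ into its interior. It satisfies (R1) and (R2) at some interior parameter.*

*Proof.* In this range, $Q_t(I)\subset\operatorname{int}I$ and $Q_t(X)>X$ on $[-1.7,0]$. The fixed point $\xi(t)=(\sqrt{1+4t}-1)/2$ is repelling.

The function $t^2-t-\xi(t)$ is negative at $1.5$, positive at $1.6$, and has derivative greater than $1$ in between. At its zero $t_*$, the critical orbit is $0\mapsto t_*\mapsto-\xi\mapsto\xi$. Moreover,
$$Q_t^3(0)-\xi(t)=\xi(t)^2-(t^2-t)^2$$
has a simple zero at $t_*$.

By Lemma 5 these properties persist for $R_t$, which gives (R2) at a parameter near $t_*$. Let $R$ be the map at that parameter. It has $R''<0$ and the unique critical point $0$. Also $SR<0$, because $2R'R'''-3(R'')^2\to-12$.

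The interval $[R^2(0),R(0)]$ is invariant. It contains every cycle, because every cycle meets $(0,R(0)]$. By Singer's theorem [MS, Theorem II.6.1], a non-repelling cycle would attract the critical point or an endpoint of this interval. All three points land on a repelling fixed point. This proves (R1). ∎

### Conclusion

Fix a large $k$, so that also $a([1.5,1.6])\subset\Delta$. Let $B=(c+\ell I)\times r\mathbb D$. By Lemma 1,
$$G_{m+a}^N(\theta,y)\longrightarrow\big(f_a^{N-1}(F(\theta,y)+a),\,0\big)$$
in $C^3$, jointly with $a$, and the Jacobian ratios are bounded.

For small $r$ and $a=a(t)$, $t\in[1.5,1.6]$, the limit maps $B$ into its interior. Hence so does $G_{m+a}^N$ for large $m$. On $y=0$ the limit is $R_t$ in the coordinate $X$, so Lemma 6 gives (R1) and (R2).

The $y$-derivative of the limit at the critical point is $(f_a^{N-1})'(f_a(c))\,\partial_yF(c,0)$. The first factor is $D_1(1+O(\ell))\neq0$, and the second is nonzero by Lemma 1. So (R3) holds, and Proposition 2 proves Theorem A(b). ∎

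## 5. Proof of Theorem B

We will place both critical values on repelling cycles at once. The next lemma then rules out all non-repelling cycles.

**Lemma 7.** *Let $f_0$ be an orientation-preserving $C^\infty$ circle homeomorphism with irrational rotation number and a single critical point $c$, where $f_0'''(c)>0$. Let $f$ be sufficiently $C^3$-close to $f_0$, with $\min f'<0$. If both critical points of $f$ land on repelling cycles, then every cycle of $f$ is repelling.*

*Proof.* There are $K>0$ and a fixed neighbourhood of $c$ on which $K\le f'''\le2K$. Outside this neighbourhood $f'>0$. So $f$ has exactly two critical points, both nondegenerate. At regular points of the neighbourhood,
$$Sf\le-K/|f'|.\tag{6}$$
This is immediate where $f'<0$. Where $f'>0$, it follows from the convexity estimate $(f'')^2\ge2K(f'-\min f')\ge2Kf'$.

We use two known facts. First, $f_0$ is minimal [Y]. Second, there is a closed interval $W$ around $c$ whose return map under $f_0$ has negative Schwarzian derivative at its regular points [EFG, Lemma 4.1].

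An orbit of $f_0$ meets $\partial W$ at most twice. Composing returns, we find for each $x\in W$ a time $j\ge1$ such that $f_0^j(x)\in\operatorname{int}W$, and either $Sf_0^j(x)<0$ or $(f_0^j)'(x)=0$.

In both cases $Sf^j(y)<0$ whenever $(f,y)$ is near $(f_0,x)$, $\min f'<0$, and $y$ is regular for $f^j$. In the first case this follows from continuity. In the second, the orbit of $x$ hits $c$ exactly once. In the sum
$$Sf^j(y)=\sum_{i<j}Sf(f^i(y))\,\big((f^i)'(y)\big)^2,$$
the corresponding term tends to $-\infty$ by (6), and the other terms stay bounded.

By compactness and minimality, there is therefore $\eta>0$ such that every $f$ as in the statement has these properties:

1. Each $x\in W$ has a time $j(x)\ge1$ with $f^{j(x)}(x)\in W$, and $Sf^{j(x)}<0$ at the regular points of $[x-\eta,x+\eta]$.
2. Every orbit of $f$ meets $W$.
3. Every interval of length $\eta$ has a forward image containing a critical point of $f$.

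We finish with Singer's argument. Suppose $f$ has a non-repelling cycle. By hypothesis, no critical orbit converges to it. The map $x\mapsto f^{j(x)}(x)$ acts on the nonempty finite set of points of the cycle in $W$, and so has a periodic point $z$ there.

Going twice around that loop gives an iterate $h$ of $f$ with $h(z)=z$ and $0<h'(z)\le1$. By property 1, $Sh<0$ near $z$, and also at the regular points of any interval containing $z$ whose forward images all have length at most $\eta$. Where $h'>0$ and $Sh<0$, the function $(h')^{-1/2}$ is strictly convex. After a reflection, assume its derivative at $z$ is nonnegative. Then $h'<1$ just to the right of $z$.

Let $(z,w)$ be the maximal interval on which $h'>0$ and $h(x)<x$. Its points converge to $z$ under $h$. So none of its forward images contains a critical point, and by property 3 they all have length at most $\eta$. Convexity now gives $h'<1$ throughout $(z,w)$.

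Hence $z<h(w)<w$, and maximality forces $h'(w)=0$. The orbit of $w$ then contains a critical point and converges to the cycle, a contradiction. ∎

**Proof of Theorem B.** Let $\rho^+(a,\varepsilon)$ and $\rho^-(a,\varepsilon)$ be the rotation numbers of the upper and lower envelopes
$$x\mapsto\max_{y\le x}g_\varepsilon(y)+a,\qquad x\mapsto\min_{y\ge x}g_\varepsilon(y)+a.$$
They are continuous, nondecreasing in $a$, and equal when $\varepsilon=0$. The rotation number of any cycle of $g_\varepsilon+a$ lies in $[\rho^-,\rho^+]$.

For rational $r$, let $a^+(r,\varepsilon)$ be the right endpoint of $\{a:\rho^+=r\}$, and let $a^-(r,\varepsilon)$ be the left endpoint of $\{a:\rho^-=r\}$. Both are continuous in $\varepsilon$. After conjugation by $x\mapsto-x$, Lemma 3 applies to lower envelopes at the parameters $a^-$.

*Localization.* Choose an irrational number between $\rho^+(0,0)$ and $\rho^+(1,0)$. Let $b_0\in(0,1)$ be the largest parameter at which $g_0+b_0$ has this rotation number. Choose $\delta>0$ so that $[b_0-\delta,b_0+\delta]\subset(0,1)$ and Lemma 7 applies to $g_\varepsilon+a$ whenever $|a-b_0|\le\delta$ and $0<\varepsilon\le\delta$. These maps are folded, with exactly two critical points.

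We have $\rho^+(b_0-\delta,0)<\rho^+(b_0+\delta,0)$. Choose an open interval $Y$ whose closure lies strictly between these values. Fix any sufficiently small $\varepsilon_1\in(0,\delta)$. By continuity,
$$|a^+(r,\varepsilon)-b_0|<\delta\qquad(r\in Y\cap\mathbb Q,\ \ 0\le\varepsilon\le\varepsilon_1).\tag{7}$$

*Two endpoint curves cross.* By Lemma 3 there is a rational $r_0\in Y$ such that $g_{\varepsilon_1}+a^+(r_0,\varepsilon_1)$ has a repelling cycle of rotation number $r_0$. This cycle persists at a slightly larger parameter $b_1$. Therefore
$$\rho^-(b_1,\varepsilon_1)\le r_0<\rho^+(b_1,\varepsilon_1).$$
Choose irrationals $\alpha^-,\alpha^+\in Y$ with $r_0<\alpha^-<\alpha^+<\rho^+(b_1,\varepsilon_1)$. Since $\rho^-=\rho^+$ at $\varepsilon=0$, there are $b_2$ and $\varepsilon_2\in(0,\varepsilon_1)$ with
$$\alpha^-<\rho^-(b_2,\varepsilon_2)\le\rho^+(b_2,\varepsilon_2)<\alpha^+.$$
Take rationals $r_k^\pm\to\alpha^\pm$. For large $k$,
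$$a^+(r_k^+,\varepsilon_1)<b_1<a^-(r_k^-,\varepsilon_1),\qquad
a^-(r_k^-,\varepsilon_2)<b_2<a^+(r_k^+,\varepsilon_2).$$
By the intermediate value theorem there is $\hat\varepsilon_k\in(\varepsilon_2,\varepsilon_1)$ with
$$a^+(r_k^+,\hat\varepsilon_k)=a^-(r_k^-,\hat\varepsilon_k)=:\hat a_k.$$

*Verification of (R1)–(R3).* Pass to a subsequence along which $(\hat a_k,\hat\varepsilon_k)$ converges. The limiting map is folded, because $\hat\varepsilon_k>\varepsilon_2>0$. Its envelopes have the irrational rotation numbers $\alpha^\pm$. So Lemma 3 applies to both envelopes. Fix a large $k$ and write $(a_*,\varepsilon_*)=(\hat a_k,\hat\varepsilon_k)$.

Each envelope has one plateau modulo $1$. One endpoint of that plateau is a critical point. By Lemma 3, the other lies on a repelling cycle along which $g_{\varepsilon_*}'>0$. The two endpoints have the same image, so both critical values of $g_{\varepsilon_*}+a_*$ lie on such cycles.

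Lemma 7 and (7) now give (R1). As $a$ varies, each critical value moves with speed $1$. The periodic point with which it coincides moves with negative speed, by the computation (4)–(5). This gives (R2). Lemma 1 gives (R3).

*Conclusion.* Let $m_j\to\infty$ and $\varepsilon^{(j)}\to\varepsilon_*$ be arbitrary sequences. By the proof of Lemma 1, the families $\varphi_{m_j+a}\circ\kappa_{\varepsilon^{(j)}}$ converge in $C^3$ to $(\Theta\circ\kappa_{\varepsilon_*}+a,0)$, with bounded Jacobian ratios. By Proposition 2, for large $j$ they are chaotic on $M$ for a positive measure set of $a\in(0,1)$.

Since the sequences were arbitrary, this conclusion holds for all large $m$ and all $\varepsilon$ in a neighbourhood of $\varepsilon_*$. Finally, $0<\varepsilon_*<\varepsilon_1$, and $\varepsilon_1$ was arbitrarily small. The union of these neighbourhoods is the required set $\mathcal E$. ∎

## References

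- [Bo] P. Boyland, Bifurcations of circle maps: Arnol'd tongues, bistability and rotation intervals, *Comm. Math. Phys.* 106 (1986).
- [CGP] S. Crovisier, P. Guarino, L. Palmisano, Ergodic properties of bimodal circle maps, arXiv:1601.06807.
- [DRV] L. J. Díaz, J. Rocha, M. Viana, Strange attractors in saddle-node cycles: prevalence and globality, *Invent. Math.* 125 (1996).
- [EFG] G. Estevez, E. de Faria, P. Guarino, Beau bounds for multicritical circle maps, *Indag. Math.* 29 (2018); arXiv:1611.00722.
- [LS] F. Ledrappier, J.-M. Strelcyn, A proof of the estimation from below in Pesin's entropy formula, *Ergodic Theory Dynam. Systems* 2 (1982).
- [LWY] K. Lu, Q. Wang, L.-S. Young, Strange attractors for periodically forced parabolic equations, *Mem. Amer. Math. Soc.* 224 (2013).
- [LY08] K. K. Lin, L.-S. Young, Shear-induced chaos, *Nonlinearity* 21 (2008).
- [LY10] K. K. Lin, L.-S. Young, Dynamics of periodically kicked oscillators, *J. Fixed Point Theory Appl.* 7 (2010).
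- [Mi] M. Misiurewicz, Twist sets for maps of the circle, *Ergodic Theory Dynam. Systems* 4 (1984).
- [MS] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.
- [MV] L. Mora, M. Viana, Abundance of strange attractors, *Acta Math.* 171 (1993).
- [NPT] S. Newhouse, J. Palis, F. Takens, Bifurcations and stability of families of diffeomorphisms, *Publ. Math. IHÉS* 57 (1983).
- [OS] W. Ott, M. Stenlund, From limit cycles to strange attractors, *Comm. Math. Phys.* 296 (2010); arXiv:1004.0019.
- [vS] S. van Strien, Hyperbolicity and invariant measures for general $C^2$ interval maps satisfying the Misiurewicz condition, *Comm. Math. Phys.* 128 (1990).
- [WY01] Q. Wang, L.-S. Young, Strange attractors with one direction of instability, *Comm. Math. Phys.* 218 (2001).
- [WY02] Q. Wang, L.-S. Young, From invariant curves to strange attractors, *Comm. Math. Phys.* 225 (2002).
- [WY03] Q. Wang, L.-S. Young, Strange attractors in periodically-kicked limit cycles and Hopf bifurcations, *Comm. Math. Phys.* 240 (2003).
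- [WY08] Q. Wang, L.-S. Young, Toward a theory of rank one attractors, *Ann. of Math.* 167 (2008).
- [WY13] Q. Wang, L.-S. Young, Dynamical profile of a class of rank-one attractors, *Ergodic Theory Dynam. Systems* 33 (2013).
- [Y] J.-C. Yoccoz, Il n'y a pas de contre-exemple de Denjoy analytique, *C. R. Acad. Sci. Paris* 298 (1984).
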